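\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\on}{\operatorname}
\newcommand{\Diff}{\on{Diff}}
\newcommand{\PSL}{\on{PSL}}
\newcommand{\Fix}{\on{Fix}}
\newcommand{\RP}{\R\!\on{P}}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Differentiable rigidity for surfaces with boundary]{Differentiable rigidity of circle actions\\ for surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
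An action of a surface group on the circle is maximal if its Euler number is as large as the Milnor--Wood inequality permits. For closed surfaces, Ghys proved that smooth maximal actions are smoothly conjugate to Fuchsian ones. We extend his theorem to surfaces with boundary, where the group is free and rigidity fails in general. We show that a maximal action of class $C^r$, $r\ge 2$, is $C^r$-conjugate to a Fuchsian action if and only if each boundary element, taken by itself, is $C^1$-conjugate to a M\"obius transformation. At a cusp, the only obstruction is the Mather invariant. As an application, we obtain the finite area version of the rigidity theorem for negatively curved surfaces with a $C^2$ weak stable foliation. We also prove that a group of diffeomorphisms of $S^n$ with a loxodromic element is smoothly conjugate to a M\"obius group as soon as each of its elements is smoothly conjugate to a M\"obius transformation.
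\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Sigma$ be a compact, connected, oriented surface of negative Euler characteristic. A complete hyperbolic metric on its interior determines an action of $\pi_1(\Sigma)$ on the circle by M\"obius transformations. Such actions are called \emph{Fuchsian}. An arbitrary orientation preserving action has an Euler number, of absolute value at most $|\chi(\Sigma)|$, and is called \emph{maximal} if this bound is attained. Fuchsian actions are maximal. For closed surfaces, Matsumoto \cite{mat} proved that every maximal action is semi-conjugate to a Fuchsian one. The \emph{differentiable rigidity theorem} of Ghys \cite{ghy:rig} says that if the action is of class $C^r$ with $r\ge 3$, it is even $C^r$-conjugate to a Fuchsian one. See \cite{man} for a survey.

In this paper, we consider the case $\p\Sigma\neq\emptyset$. Matsumoto's theorem was extended to this setting by Burger--Iozzi--Wienhard \cite{biw:hig}, with another proof by Adachi--Matsuda--Nozawa \cite{amn}. The theorem of Ghys does not extend as it stands, since the group is free and its generators may be perturbed independently. The problem is to find what has to be assumed at the boundary. If the boundary loops act as \emph{hyperbolic} M\"obius transformations, up to conjugacy, one can double the surface and apply Ghys' theorem. At a cusp there is no such double. Monclair \cite{mon} obtained rigidity results under a global hypothesis, namely an invariant area form on pairs of points. To our knowledge, no criterion in terms of the boundary alone has been found.

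To state our criterion, let $P$ be a \emph{boundary element} of a maximal action, that is, the image of a boundary loop. It has fixed points, and exactly one component of $S^1-\Fix(P)$ meets the minimal set of the action. We call this component the \emph{principal arc}. Let $\kappa(x)$ be the logarithm of the cross-ratio of a quadruple $x$ of points. We say that $P$ is \emph{balanced} if
\[ \lim_{k\to+\infty}\kappa(P^kx)=\lim_{k\to-\infty}\kappa(P^kx)\]
for all quadruples in the principal arc. Both limits exist when $P$ is of class $C^2$. Throughout, $r\in\{2,3,\ldots,\infty,\omega\}$, where $C^\omega$ means real analytic.

\bigskip\noindent{\bf Theorem A.}
Suppose $\p\Sigma\ne\emptyset$. For a maximal action $\rho\colon\pi_1(\Sigma)\to\Diff^r_+(S^1)$, the following are equivalent.
\begin{enumerate}
\item[(i)] The action is $C^r$-conjugate to a Fuchsian action.
\item[(ii)] Each boundary element is $C^1$-conjugate to a M\"obius transformation.
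\item[(iii)] Each boundary element is balanced.
\end{enumerate}
\bigskip

Conditions (ii) and (iii) involve one diffeomorphism for each boundary component, and say nothing about their relative position. We do not assume that $\rho$ is close to a Fuchsian action, or topologically conjugate to one.

A $C^2$ diffeomorphism with a single fixed point has a classical conjugacy invariant, the \emph{Mather invariant}, which compares its behaviour on the two sides of the fixed point. In this case the criterion takes the following form.

\bigskip\noindent{\bf Theorem B.}
Let $\rho$ be as in Theorem A, and suppose that each boundary element has a single fixed point. Then $\rho$ is $C^r$-conjugate to a Fuchsian action if and only if all boundary elements have trivial Mather invariant. This holds if and only if each of them has a non-cyclic centralizer in $\Diff^1_+(S^1)$.
\bigskip

No assumption is made on the order of tangency to the identity at the fixed points. For the punctured torus and for the modular group, Theorem A solves two functional equations. Recall that a commutator of circle diffeomorphisms has a canonical lift to the line, hence a well-defined translation number.

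\bigskip\noindent{\bf Theorem C.}
Let $a,b\in\Diff^2_+(\RP^1)$.
\begin{enumerate}
\item[(a)] If $[a,b]$ is a M\"obius transformation and has translation number $\pm1$, then $a$ and $b$ are M\"obius transformations.
\item[(b)] If $a$ has order $2$ and $z\mapsto a(z+1)$ has order $3$, then $a(z)=t-1/(z-t)$ for some $t\in\R$.
\end{enumerate}
\bigskip

One source of interest in differentiable rigidity is the theory of geodesic flows. Ghys \cite{ghy:flo} proved that a closed, negatively curved surface whose weak stable foliation is $C^2$ has constant curvature, and Hurder--Katok \cite{hk} weakened the regularity assumption. We shall see that the cusps of a negatively curved surface are always balanced. This leads to:

\bigskip\noindent{\bf Theorem D.}
Let $X$ be a complete, connected, non-compact Riemannian surface of finite area. Suppose that its curvature $K$ lies between two negative constants, and that $|\nabla K|$ is bounded. If the weak stable foliation of the geodesic flow is of class $C^2$, then $K$ is constant.
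\bigskip

A related problem asks whether a group of M\"obius transformations can be recognized from its individual elements. In the topological category the answer is no: Kova\v{c}evi\'c \cite{kov} constructed groups of circle homeomorphisms that are not conjugate to M\"obius groups, although each element is conjugate to a M\"obius transformation. In the differentiable category the answer is yes, in all dimensions. Call a diffeomorphism \emph{loxodromic} if it is $C^r$-conjugate to a loxodromic M\"obius transformation.

\bigskip\noindent{\bf Theorem E.}
Let $G\subseteq\Diff^r(S^n)$, $n\ge1$, be a group in which each element is $C^r$-conjugate to a M\"obius transformation. Suppose that $G$ contains a loxodromic element, or that $G\subseteq\Diff^r_+(S^1)$ and $G$ is not an infinite torsion group. Then $G$ is $C^r$-conjugate to a group of M\"obius transformations.
\bigskip

Infinite torsion groups are a true exception (Example \ref{ex:torsion}).

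Here is an outline of the proof of Theorem A. As in the work of Ghys, the aim is to construct an invariant projective structure on the circle, by comparing the structures obtained from different contracting directions in the group. For us these directions are the conjugates of the boundary elements. Each of them defines a projective structure on its principal arc, and we must show that all these structures agree. We join two of them by a path in an ideal triangulation. The path may pass through a cusp at no cost, because boundary elements are balanced. Crossing an edge changes cross-ratios by $o(\ell)$, where $\ell$ is the length of a certain arc. Estimates of this kind, combined with disjointness of the arcs, are standard in one-dimensional dynamics \cite{dmvs}. The main point is to choose paths for which the arcs are both short and essentially disjoint. We achieve this by counting the \emph{turns} of a path in the dual tree, rather than its length.

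The paper is organized in the following way. Section \ref{sec:cross} collects facts about cross-ratios and about a single diffeomorphism. In Section \ref{sec:max} we recall the structure of maximal actions and set up the combinatorics of ideal triangulations. In Section \ref{sec:proj} we construct the invariant projective structure and prove Theorems A, B and C. Section \ref{sec:area} treats surfaces of finite area. Section \ref{sec:like} contains the proof of Theorem E, and depends only on Section \ref{sec:cross}.

\section{Cross-ratios and limit coordinates}\label{sec:cross}

\subsection{Distortion of cross-ratios}
We regard $S^1$ as the unit circle in the plane, and write $|J|$ for the length of an arc $J$. Until Section \ref{sec:like}, all diffeomorphisms preserve orientation. A \emph{quadruple} in an arc, or in $\R$, is a tuple $x=(x_1,x_2,x_3,x_4)$ of distinct points in increasing order. Put
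\[ \kappa(x)=\log\frac{|x_1-x_2|\,|x_3-x_4|}{|x_2-x_3|\,|x_1-x_4|}.\]
An increasing map preserves $\kappa$ if and only if it is the restriction of a M\"obius transformation.

\begin{lemma}\label{lem:dist}
Let $\phi$ be a diffeomorphism of $S^1$.
\begin{enumerate}
\item[(a)] If $\phi$ is $C^1$, then $\kappa(\phi x)-\kappa(x)\to0$ as the diameter of $x$ tends to zero.
\item[(b)] If $\phi$ is $C^2$, there is a bounded non-decreasing function $\omega$, with $\omega(t)\to0$ as $t\to0$, such that
\[ |\kappa(\phi x)-\kappa(x)|\le |J|\,\omega(|J|)\]
for all arcs $J$ and all quadruples $x$ in $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let
\[ D(y,z)=\log\frac{|\phi y-\phi z|}{|y-z|}-\frac12\log\phi'(y)-\frac12\log\phi'(z).\]
Then $\kappa(\phi x)-\kappa(x)=D(x_1,x_2)+D(x_3,x_4)-D(x_2,x_3)-D(x_1,x_4)$. If $\phi$ is $C^1$, the function $D$ extends continuously by zero to the diagonal. This gives (a). Suppose $\phi$ is $C^2$, and let $m$ be the midpoint of two nearby points $y,z$. The first term of $D$, and the average of $\log\phi'(y)$ and $\log\phi'(z)$, are both equal to $\log\phi'(m)+o(|y-z|)$, uniformly in $m$. Hence $D(y,z)=o(|y-z|)$. Since $D$ is bounded, (b) follows.
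\end{proof}

Part (a) holds equally for a $C^1$ coordinate $\phi$ defined near a point, when $x$ shrinks to that point.

\subsection{Limit coordinates}
Let $P$ be a $C^2$ diffeomorphism with fixed points, and let $O$ be a component of $S^1-\Fix(P)$.

\begin{lemma}\label{lem:limit}
There are increasing $C^1$ embeddings $u^\pm\colon O\to\R$ such that
\[ \lim_{k\to\pm\infty}\kappa(P^kx)=\kappa(u^\pm x)\]
for all quadruples $x$ in $O$.
\end{lemma}
\begin{proof}
Use an angle coordinate on $O$, fix $y_0\in O$, and put
\[ u_k(y)=\frac{P^ky-P^ky_0}{(P^k)'(y_0)}.\]
For $k>0$ we have $\log u_k'(y)=\sum_{j<k}\big(\log P'(P^jy)-\log P'(P^jy_0)\big)$. If $J\subset O$ is a compact arc, its iterates overlap with bounded multiplicity, so $\sum_j|P^jJ|<\infty$. Since $\log P'$ is Lipschitz, the sum converges uniformly on $J$. Hence $u_k$ converges to a $C^1$ embedding $u^+$. The quadruple $P^kx$ shrinks to a point, and so $\kappa(P^kx)-\kappa(u_kx)\to0$. For $u^-$, replace $P$ with $P^{-1}$.
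\end{proof}

\begin{definition}
The diffeomorphism $P$ is \emph{balanced} on $O$ if the two limits in Lemma \ref{lem:limit} agree for all quadruples in $O$. Equivalently, $u^+$ and $u^-$ differ by a M\"obius transformation.
\end{definition}

The limits are invariants of $C^1$ conjugacy. Indeed, if $Q=\phi P\phi^{-1}$ with $\phi$ of class $C^1$, then Lemma \ref{lem:dist}(a) gives
\begin{equation}\label{eq:natural}
\lim_{k\to\pm\infty}\kappa(Q^k\phi x)=\lim_{k\to\pm\infty}\kappa(P^kx).
\end{equation}

\begin{lemma}\label{lem:unique}
Let $M$ be a parabolic or hyperbolic M\"obius transformation.
\begin{enumerate}
\item[(a)] If $P$ is $C^1$-conjugate to $M$, then $P$ is balanced on each component of $S^1-\Fix(P)$.
\item[(b)] If $\phi$ is a $C^1$ diffeomorphism and $\phi M\phi^{-1}$ is a M\"obius transformation, then so is $\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:natural}, since $\kappa(M^kx)=\kappa(x)$. For (b), let $p$ be the parabolic or the repelling fixed point of $M$. For quadruples $x$ in $S^1-\{p\}$, the iterates $M^kx$ shrink to a point as $k\to+\infty$. The argument for \eqref{eq:natural} then gives $\kappa(\phi x)=\kappa(x)$.
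\end{proof}

\subsection{The Mather invariant}\label{subsec:mather}
Suppose $P$ has a single fixed point $p$, so that $O=S^1-\{p\}$ and $P'(p)=1$. The formula for $u_k$ shows that $u^+(Py)=u^+(y)+u^+(Py_0)$, and similarly for $u^-$. Multiplying by constants, we may arrange that
\[ u^\pm\circ P=u^\pm+1.\]
In particular $u^\pm(O)=\R$. The map $\mu=u^+\circ(u^-)^{-1}$ is a homeomorphism of $\R$ commuting with integer translations. Taken up to translations on both sides, it is the \emph{Mather invariant} of $P$; see \cite{ebn}. It is \emph{trivial} if $\mu$ is a translation.

\begin{lemma}\label{lem:mather}
The diffeomorphism $P$ is balanced if and only if its Mather invariant is trivial. This is the case if the centralizer of $P$ in $\Diff^1_+(S^1)$ is not cyclic.
\end{lemma}
\begin{proof}
A M\"obius transformation that preserves $\R$ and commutes with integer translations is a translation. This proves the first claim. Suppose $Q$ commutes with $P$. By \eqref{eq:natural}, it acts as a M\"obius transformation in each of the coordinates $u^\pm$, hence as a translation. The two translation lengths are equal, because $\mu$ is at bounded distance from the identity. If the centralizer is not cyclic, these lengths form a dense subgroup of $\R$. Then $\mu$ commutes with all translations, so it is a translation.
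\end{proof}

\section{Maximal actions and ideal triangulations}\label{sec:max}

\subsection{Maximal actions}
From now on $\p\Sigma\neq\emptyset$ and $\chi(\Sigma)<0$. Choose a hyperbolic metric of finite area on the interior of $\Sigma$. It identifies $\Gamma=\pi_1(\Sigma)$ with a torsion-free lattice of isometries of the Poincar\'e disk $\DD$. The parabolic fixed points in $\p\DD$ will be called \emph{cusps}.

Since $\Gamma$ is free, an action $\rho$ on $S^1$ lifts to the line. Its \emph{Euler number} $e(\rho)$ is the sum of the translation numbers of the lifted boundary loops, up to a sign convention that plays no role here. It does not depend on the lift. If the boundary elements have fixed points, these define sections of the associated circle bundle over $\p\Sigma$, and $\pm e(\rho)$ is the obstruction to extending them over $\Sigma$. We shall use the following results.

\begin{theorem}[Burger--Iozzi--Wienhard \cite{biw:max,biw:hig}; see also \cite{amn}]\label{th:biw}
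One has $|e(\rho)|\le|\chi(\Sigma)|$. If equality holds, then after possibly replacing $\Gamma$ with its mirror image, there is a continuous monotone map $h\colon S^1\to\p\DD$ of degree one with
\[ h\circ\rho(\gamma)=\gamma\circ h,\qquad \gamma\in\Gamma.\]
A maximal action by M\"obius transformations is Fuchsian.
\end{theorem}

(The semi-conjugacy is continuous because $\Gamma$ acts minimally on $\p\DD$.) We fix a maximal $C^2$ action $\rho$ and such a map $h$, and write $\gamma y$ for $\rho(\gamma)y$. The action is faithful. For a cusp $c$, let $P_c$ generate its stabilizer. The open arc
\[ O_c=S^1-h^{-1}(c)\]
is a component of $S^1-\Fix(P_c)$. It is the principal arc. Indeed, the minimal set maps onto $\p\DD$, and does not meet the interior of any fiber of $h$.

\begin{example}
Start from a Fuchsian action with hyperbolic boundary elements, and perturb the free generators in the $C^\infty$ topology. The boundary elements retain fixed points, so the action remains maximal. One can arrange that the two multipliers of a boundary element are not reciprocal. The action is then not $C^1$-conjugate to a Fuchsian one.
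\end{example}

\subsection{Arrows and words}
Fix an ideal triangulation of the interior of $\Sigma$ and lift it to $\DD$. The lift is locally finite, and its vertices are the cusps. An \emph{arrow} $f$ is an edge together with a choice of side, said to lie \emph{ahead} of $f$. We use the following notation:
\begin{itemize}
\item $\bar f$ is the opposite arrow;
\item $I(f)\subset\p\DD$ is the closed arc ahead of $f$, with left and right end points $f^L$ and $f^R$;
\item $\Delta(f)$ is the adjacent triangle ahead of $f$;
\item $fL$ and $fR$ are the other two sides of $\Delta(f)$, pointing outwards, with $(fL)^L=f^L$ and $(fR)^R=f^R$.
\end{itemize}
Thus $I(f)=I(fL)\cup I(fR)$. Iterating, we obtain an arrow $fw$ for each word $w$ in the letters $L,R$. The arcs $I(fw)$ and $I(fw')$ have disjoint interiors unless one of the two words is a prefix of the other. By local finiteness, the diameter of $I(fw)$ tends to zero as the length of $w$ tends to infinity. Let $w^*$ be obtained by reading $w$ backwards and exchanging the two letters. Then
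\begin{equation}\label{eq:reverse}
f=ew\quad\Longleftrightarrow\quad \bar e=\bar f\,w^*.
\end{equation}

A \emph{turn} of a word is a pair of consecutive letters that are different. An infinite word determines a nested sequence of arcs. It shrinks to a cusp if and only if the word has finitely many turns. A \emph{corner} is a word of the form $L^aR$ or $R^aL$ with $a\ge1$. If $v$ is a corner, then $I(ev)$ lies in the interior of $I(e)$. Let $W_n(v)$ be the set of words that begin with $v$ and have exactly $n$ turns.

\begin{lemma}\label{lem:suffix}
No word in $W_n(v)$ is a proper suffix of another.
\end{lemma}
\begin{proof}
Say $v=L^aR$, and suppose $w=w''w'$ with $w,w'\in W_n(v)$ and $w''$ non-empty. All turns of $w$ occur within $w'$. Since $w'$ begins with $L$, the word $w''$ is a power of $L$. Hence $w$ begins with $L^{a+1}$, a contradiction.
\end{proof}

\subsection{Cross-ratios attached to triangles}\label{subsec:triangles}
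The group $\Gamma$ acts freely on arrows and on triangles, with finitely many orbits, and commutes with the operations $L,R$. Choose representatives $f_1,\ldots,f_N$ for the orbits of arrows, and representatives for the orbits of triangles. Let $\gamma_f$ and $\gamma_\Delta$ be the elements taking the representatives to $f$ and to $\Delta$. Define
\[ \kappa_\Delta(x)=\kappa(\gamma_\Delta^{-1}x).\]
Then $\kappa_{\gamma\Delta}(\gamma x)=\kappa_\Delta(x)$.

The elements $\gamma_{\Delta(f)}^{-1}\gamma_f$ and $\gamma_{\Delta(\bar f)}^{-1}\gamma_f$ range over a finite set. By Lemma \ref{lem:dist}(b), there is therefore a single function $\omega$, with the properties stated there, such that
\begin{equation}\label{eq:jump}
|\kappa_{\Delta(f)}(x)-\kappa_{\Delta(\bar f)}(x)|\le |\gamma_f^{-1}J|\ \omega(|\gamma_f^{-1}J|)
\end{equation}
for all arrows $f$, all arcs $J$, and all quadruples $x$ in $J$.

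Suppose now that the boundary elements are balanced. By \eqref{eq:natural}, each $P_c$ is then balanced on $O_c$. For a quadruple $x$ in $O_c$, put
\[ \kappa_c(x)=\lim_{k\to\pm\infty}\kappa(P_c^kx)=\kappa(u_cx),\]
where $u_c\colon O_c\to\R$ is a limit coordinate. Again by \eqref{eq:natural}, we have $\kappa_{\gamma c}(\gamma x)=\kappa_c(x)$.

The triangles with vertex $c$ form a sequence $\Delta_j$, $j\in\Z$, which is shifted by $P_c$. For fixed $j$ we have $\kappa_{P_c^k\Delta_j}(x)=\kappa(\gamma_{\Delta_j}^{-1}P_c^{-k}x)$. By Lemma \ref{lem:dist}(a), this tends to $\kappa_c(x)$ as $k\to\pm\infty$. Hence
\begin{equation}\label{eq:fan}
\lim_{j\to+\infty}\kappa_{\Delta_j}(x)=\lim_{j\to-\infty}\kappa_{\Delta_j}(x)=\kappa_c(x).
\end{equation}

\section{The invariant projective structure}\label{sec:proj}
In Sections \ref{subsec:compare} to \ref{subsec:atlas}, we assume that all boundary elements are balanced.

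\subsection{Comparison of two cusps}\label{subsec:compare}
Fix an arrow $e$ and a corner $v$. Write $W_n=W_n(v)$, and let
\[ J=h^{-1}(I(\bar e))\]
be the closed arc of $S^1$ behind $e$. For an arrow $f=ew$, put
\[ J(f)=\gamma_f^{-1}J,\qquad \eps(f)=|J(f)|\,\omega(|J(f)|).\]
If $f$ lies in the orbit of $f_i$, then \eqref{eq:reverse} shows that
\begin{equation}\label{eq:J}
J(f)=h^{-1}\big(I(\bar f_i\,w^*)\big).
\end{equation}
Let $m_n$ be the supremum of $|J(ew)|$ over $w\in W_n$.

\begin{lemma}\label{lem:count}
For all $n\ge1$, we have $\sum_{w\in W_n}\eps(ew)\le4\pi N\,\omega(m_n)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:suffix}, none of the words $w^*$ with $w\in W_n$ is a prefix of another. For fixed $i$, the arcs $I(\bar f_i\,w^*)$ therefore have disjoint interiors, and a point of $\p\DD$ lies in at most two of them. By \eqref{eq:J}, a point of $S^1$ lies in at most $2N$ of the arcs $J(ew)$. So their total length is at most $4\pi N$.
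\end{proof}

The following estimate is the heart of the proof.

\begin{proposition}\label{prop:compare}
For all cusps $c,c'\in I(ev)$ and all quadruples $x$ in $J$,
\[ |\kappa_c(x)-\kappa_{c'}(x)|\le 8\pi N\,\limsup_{n\to\infty}\omega(m_n).\]
\end{proposition}
\begin{proof}
Since $I(ev)$ is disjoint from $I(\bar e)$, the number $\kappa_c(x)$ is defined for every cusp $c\in I(ev)$. For $f=ew$ with $w$ beginning with $v$, put
\[ \delta(f)=\kappa_{f^L}(x)-\kappa_{f^R}(x).\]
Then $\delta(f)=\delta(fL)+\delta(fR)$. The triangles $\Delta(fL^k)$, $k\ge0$, are consecutive triangles with vertex $f^L$. Hence \eqref{eq:jump} and \eqref{eq:fan} give
\begin{equation}\label{eq:tail}
|\kappa_{\Delta(f)}(x)-\kappa_{f^L}(x)|\le\sum_{k\ge1}\eps(fL^k).
\end{equation}
The same holds with $R$ in place of $L$, and so
\begin{equation}\label{eq:delta}
|\delta(f)|\le\sum_{k\ge1}\big(\eps(fL^k)+\eps(fR^k)\big).
\end{equation}

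Suppose $w\in W_n$ ends with $R$. Then $wR^k\in W_n$ for $k\ge0$, and $wR^kL^j\in W_{n+1}$ for $j\ge1$. By Lemma \ref{lem:count}, the sum of $\eps$ over all the corresponding arrows is finite. Applying \eqref{eq:delta} to $fR^k$, we see that $\delta(fR^k)\to0$. Additivity now gives
\[ \delta(f)=\sum_{k\ge0}\delta(fR^kL).\]
There is a similar formula if $w$ ends with $L$. Let $W_n^0\subset W_n$ be the set of words whose last two letters form a turn. The words $wR^kL$ belong to $W^0_{n+1}$. By induction, for every $n'>n$,
\begin{equation}\label{eq:refine}
|\delta(ew)|\le\sum|\delta(ew')|,
\end{equation}
where the sum is over all $w'\in W^0_{n'}$ having $w$ as a prefix.

The part of $I(ev)$ between $c$ and $c'$ is a finite union of arcs $I(ew)$, with words $w$ of a common length. Apply \eqref{eq:refine} to each of these words. For all large $n$, we obtain
\[ |\kappa_c(x)-\kappa_{c'}(x)|\le\sum_{w'\in W_n^0}|\delta(ew')|.\]
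Finally, insert \eqref{eq:delta} on the right. The words $w'L^k$ and $w'R^k$ that appear lie in $W_n\cup W_{n+1}$. Each appears only once, since $w'$ is recovered by cutting the word after its $n$-th turn. By Lemma \ref{lem:count}, the sum is at most $4\pi N(\omega(m_n)+\omega(m_{n+1}))$.
\end{proof}

\subsection{The fibers of the semi-conjugacy}
We shall use Proposition \ref{prop:compare} twice. At first we only know that $\omega$ is bounded. This suffices to control the fibers of $h$, and that in turn will show $m_n\to0$. For an arrow $e$, let
\[ U(e)=h^{-1}\big(\on{int}I(\bar e)\big).\]

\begin{lemma}\label{lem:bounded}
Let $x$ be a quadruple in $U(e)$. Then $\kappa_{\Delta(ew)}(x)$ is bounded, as $w$ ranges over all words.
\end{lemma}
\begin{proof}
Let $v$ be a corner and let $w$ begin with $v$. The words $wL^k$, $k\ge1$, all have the same number of turns. By Lemma \ref{lem:count}, the right hand side of \eqref{eq:tail} is therefore at most $4\pi N\sup\omega$. Together with Proposition \ref{prop:compare}, this gives
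\begin{equation}\label{eq:uniform}
|\kappa_{\Delta(ew)}(x')-\kappa_{\Delta(ev)}(x')|\le16\pi N\sup\omega
\end{equation}
for \emph{all} quadruples $x'$ in $J=h^{-1}(I(\bar e))$.

For $w=L^k$ or $R^k$, the lemma follows from \eqref{eq:fan}. By symmetry, it remains to consider words beginning with $L^aR$ for some $a\ge 1$. The stabilizer of $e^L$ has a generator $P$ with $P(eL^j)=eL^{j+m}$ for some $m\ge1$. Hence $ew=P^q(ew_0)$, where $q\ge0$ and $w_0$ begins with one of the finitely many corners $v=L^{a_0}R$, $1\le a_0\le m$. Thus
\[ \kappa_{\Delta(ew)}(x)=\kappa_{\Delta(ew_0)}(P^{-q}x).\]
Since $P\,I(e)\subset I(e)$, we have $P^{-1}J\subset J$, so \eqref{eq:uniform} applies to $x'=P^{-q}x$. Finally, the sequence $\kappa_{\Delta(ev)}(P^{-q}x)$ is bounded in $q$, since it converges by Lemmas \ref{lem:dist}(a) and \ref{lem:limit}.
\end{proof}

\begin{proposition}\label{prop:fibers}
If $\xi\in\p\DD$ is not a cusp, then $h^{-1}(\xi)$ is a single point.
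\end{proposition}
\begin{proof}
Let $\Delta_0$ be one of the representative triangles. The path of arrows leading from $\Delta_0$ to $\xi$ has infinitely many turns. Hence it contains a sequence of arrows $g_n$ with $\xi\in I(g_nLR)$, and with $I(g_n)$ shrinking to $\xi$. Passing to a subsequence, there are $\gamma_n\in\Gamma$ and a fixed arrow $f$ with $\gamma_ng_n=f$. The triangles $\gamma_n\Delta_0$ lie ahead of $e=\bar f$.

Choose a quadruple $x$ in $U(e)=h^{-1}(\on{int}I(f))$ such that $h(x_1),h(x_2)$ lie strictly on one side of $I(fLR)$, and $h(x_3),h(x_4)$ lie strictly on the other side. By Lemma \ref{lem:bounded}, the numbers $\kappa(\gamma_n^{-1}x)=\kappa_{\gamma_n\Delta_0}(x)$ are bounded.

The points $h(\gamma_n^{-1}x_i)$ converge to $\xi$, strictly from one side for $i=1,2$ and strictly from the other side for $i=3,4$. So $\gamma_n^{-1}x_1$ and $\gamma_n^{-1}x_2$ converge to one end point of $h^{-1}(\xi)$, while $\gamma_n^{-1}x_3$ and $\gamma_n^{-1}x_4$ converge to the other. If these end points were distinct, we would have $\kappa(\gamma_n^{-1}x)\to-\infty$.
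\end{proof}

\begin{lemma}\label{lem:mesh}
For every arrow $e$ and corner $v$, we have $m_n\to0$.
\end{lemma}
\begin{proof}
Suppose not. By \eqref{eq:J}, there are an index $i$ and words $w_j$, whose numbers of turns tend to infinity, such that the arcs $A_j=I(\bar f_i\,w_j^*)$ have $|h^{-1}(A_j)|$ bounded away from zero. We may assume that the $A_j$ shrink to a point $\xi$. By Proposition \ref{prop:fibers}, this point must be a cusp.

The words $w$ with $\xi\in I(\bar f_i\,w)$ are prefixes of at most two infinite words, each with finitely many turns. Hence $\xi\notin A_j$ for large $j$. But the measure of $h^{-1}(V-\{\xi\})$ tends to zero as the neighborhood $V$ shrinks to $\xi$. This is a contradiction.
\end{proof}

\subsection{Construction of the atlas}\label{subsec:atlas}

\begin{proposition}\label{prop:atlas}
The coordinates $u_c\colon O_c\to\R$ form a $C^1$ atlas on $S^1$ whose transition maps are locally M\"obius. The resulting projective structure is $\Gamma$-invariant.
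\end{proposition}
\begin{proof}
Let $e$ be an arrow and $x$ a quadruple in $U(e)$. We first show that $\kappa_c(x)$ has the same value for all cusps $c\in I(e)$. By Proposition \ref{prop:compare} and Lemma \ref{lem:mesh}, it is constant on each arc $I(ev)$, for $v$ a corner. These arcs form a chain covering the interior of $I(e)$, in which consecutive members share an end point. So $\kappa_c(x)$ is constant on the cusps in the interior of $I(e)$.

Now let $c$ be an end point of $I(e)$, and $c'$ a cusp in its interior. Choose the generator $P$ of the stabilizer of $c$ so that $P\,I(e)\subset I(e)$. For $q\ge0$, the cusp $P^qc'$ lies in the interior of $I(e)$, so
\[ \kappa_{c'}(x)=\kappa_{P^qc'}(x)=\kappa(u_{c'}P^{-q}x).\]
The quadruple $P^{-q}x$ shrinks to a point of $h^{-1}(c)\subset O_{c'}$. By Lemma \ref{lem:dist}(a), the right hand side tends to $\kappa_c(x)$, as required.

Next, let $y\in O_c\cap O_{c'}$, where $c,c'$ are arbitrary cusps. We claim that $\kappa_c=\kappa_{c'}$ on quadruples near $y$. If $h(y)$ is not a cusp, there is an arrow $e$ with $y\in U(e)$ and $c,c'\in I(e)$, and the claim follows. Suppose $d=h(y)$ is a cusp. In the triangles with vertex $d$, consider the sides opposite to $d$, as arrows $e_j$ pointing away from $d$. Each $U(e_j)$ contains $y$. The arcs $I(e_j)$ form a chain covering $\p\DD-\{d\}$, in which consecutive members share an end point. The claim follows in finitely many steps.

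Hence $u_c\circ u_{c'}^{-1}$ is locally a M\"obius transformation. Any two of the arcs $O_c$ cover the circle. Invariance follows from $\kappa_{\gamma c}(\gamma x)=\kappa_c(x)$.
\end{proof}

\subsection{Proof of Theorem A}
Clearly (i) implies (ii). Boundary elements are non-trivial and have fixed points, so (ii) implies (iii) by Lemma \ref{lem:unique}(a).

Assume (iii). The projective structure of Proposition \ref{prop:atlas} has a developing map $D\colon\R\to\RP^1$, which is a local $C^1$ diffeomorphism. Let $\wt\Gamma$ be the group of all lifts to $\R$ of the diffeomorphisms $\rho(\gamma)$. By invariance, $D$ is equivariant for a homomorphism $\theta\colon\wt\Gamma\to\PSL(2,\R)$. The fixed point set of an element of $\ker\theta$ is open and closed. So $\ker\theta$ acts freely on $\R$, and is abelian by H\"older's theorem \cite{ghy:gro}.

The image of $\theta$ centralizes the image $H$ of the deck transformation. If $H\ne1$, its centralizer in $\PSL(2,\R)$ is abelian. Then $\wt\Gamma$ would be solvable, which is impossible since it maps onto the non-abelian free group $\Gamma$. Thus $H=1$, and $D$ descends to an equivariant covering $D\colon S^1\to\RP^1$, of some degree $k$.

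Let $\gamma\in\Gamma$ be hyperbolic. Its fixed points in $\p\DD$ are not cusps. By Proposition \ref{prop:fibers}, $\rho(\gamma)$ has exactly two fixed points, one of them topologically attracting. Hence $\theta(\gamma)$ is hyperbolic. A lift of $\theta(\gamma)$ to the $k$-fold cover that has one fixed point has $2k$ of them. So $k=1$, and $D$ is a $C^1$ conjugacy from $\rho$ to an action by M\"obius transformations. This action is Fuchsian by Theorem \ref{th:biw}.

It remains to improve the regularity of $D$. The attracting fixed point of $\rho(\gamma)$ has multiplier less than $1$. A $C^r$ germ with such a fixed point has a linearizing coordinate of class $C^r$. (This is the theorem of Sternberg, in the form given in \cite[Section 3.6]{nav}, and of Koenigs for $r=\omega$.) The map $D$, followed by a M\"obius transformation, is a linearizing coordinate of class $C^1$. The two coordinates are proportional, since a $C^1$ germ commuting with a linear contraction is linear. So $D$ is $C^r$ near the attracting fixed point. By equivariance it is $C^r$ away from the repelling fixed point, and the same argument for $\gamma^{-1}$ covers that point. \qed

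\subsection{Proof of Theorems B and C}
Theorem B follows from Theorem A and Lemma \ref{lem:mather}, since a parabolic M\"obius transformation lies in a one-parameter group.

For Theorem C(a), the pair $a,b$ defines a maximal action of the fundamental group of a one-holed torus, with boundary element $[a,b]$. By Theorem A, some $C^2$ diffeomorphism $D$ conjugates this action to a Fuchsian one. Lemma \ref{lem:unique}(b), applied to $M=[a,b]$, shows that $D$ is a M\"obius transformation. Hence so are $a$ and $b$.

For (b), let $T(z)=z+1$. The pair $a,T$ defines an action of $\PSL(2,\Z)$. The commutator subgroup of $\PSL(2,\Z)$ is the fundamental group of a punctured torus, with boundary element $T^6$. We check that its action is maximal. Let $\tau$ be the positive deck transformation of the line. Let $\wt a$ be the lift of $a$ with $\wt a^2=\tau$, and $\wt T$ the lift of $T$ with fixed points. Since $\wt T\ge\on{id}$, the translation number of $\wt a\wt T$ is at least $1/2$. Evaluating at a fixed point of $\wt T$ shows that it is at most $1$. As $aT$ has order $3$, it equals $2/3$, and so
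\[ \wt a^2=\tau,\qquad(\wt a\wt T)^3=\tau^2.\]
These relations define a central extension of $\PSL(2,\Z)$ that does not depend on $a$. In this extension, the commutator of two generators of the punctured torus group is $\wt T^6\tau^j$ for some integer $j$. Its translation number is $j$. The case $a(z)=-1/z$ shows that $j=\pm1$.

By (a), the commutator subgroup acts by M\"obius transformations. Since it is normal, $aT^6a^{-1}$ is a M\"obius transformation, and then so is $a$, by Lemma \ref{lem:unique}(b). Being an involution, it has the form $a(z)=t-\lambda/(z-t)$ with $\lambda>0$. The squared trace of $aT$ is $1/\lambda$, so $aT$ has order $3$ only for $\lambda=1$. \qed

\section{Surfaces of finite area}\label{sec:area}
Let $X$ be as in Theorem D, with $-b^2\le K\le-a^2<0$. Passing to a double cover, we may assume that $X$ is oriented. We use the following standard facts \cite{ebe,hi}. The surface $X$ is the interior of a compact surface $\Sigma$. Each end is bounded by a closed horocycle, and the corresponding element of $\pi_1(X)$ has a single fixed point on the ideal boundary $\p\wt X$ of the universal cover. The Gauss--Bonnet formula holds, so $\chi(\Sigma)<0$. As a point of $\wt X$ tends to $p\in\p\wt X$, the circles centered at this point converge locally, in the $C^1$ sense, to the horocycles centered at $p$.

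\subsection{Cusps are balanced}
For $o\in\wt X$, the visual angle identifies $\p\wt X$ with the unit circle at $o$. Let $\kappa_o$ be the resulting function on quadruples in $\p\wt X$.

\begin{lemma}\label{lem:visual}
Let $p\in\p\wt X$, and let $x$ be a quadruple in $\p\wt X-\{p\}$. Then $\kappa_o(x)$ has a limit as $o\to p$.
\end{lemma}
\begin{proof}
Fix $z\in\wt X$. Consider the circle through $z$ centered at $o$, of radius $R$. Let $s$ be its arc length measured from $z$, and $\vartheta$ the angle at $o$. As $o\to p$, the circle converges to the horocycle through $z$. The four values of $s$ at which the radii point to $x_1,\ldots,x_4$ converge to distinct limits. The corresponding angles $\vartheta$ come together, because $R\to\infty$. It therefore suffices to show that
\[ F_o(s)=\frac{d}{ds}\log\frac{ds}{d\vartheta}\]
is uniformly bounded and converges pointwise. For then $\vartheta$, suitably normalized by an affine map, converges locally uniformly to a strictly increasing function of $s$.

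Parametrize the radius ending at the point $s$ by $t\in[-R,0]$. Let $w$ and $y$ be the solutions of the Jacobi equation $j''+Kj=0$ along it with
\[ w(-R)=0,\quad w(0)=1,\qquad y(0)=0,\quad y'(0)=-1.\]
We have $ds/d\vartheta=j(0)$, where $j$ is the solution with $j(-R)=0$ and $j'(-R)=1$. Thus $j=j(0)\,w$. Under a variation $\delta K$ of the coefficient, $\delta j(0)=-\int\delta K\,jy\,dt$, as one sees by multiplying the varied equation by $y$. For the variation of $s$ we have $\delta K=w\,\p_nK$, where $n$ is the unit normal to the radius. Hence
\[ F_o(s)=-\int_{-R}^0w^2\,y\ \p_nK\,dt.\]
By comparison, $w'/w\ge a$ and $-y'/y\ge a$. The first inequality gives $0\le w\le e^{at}$. Since the Wronskian $w'y-wy'$ equals $1$, the two together give $0\le wy\le1/(2a)$. So the integrand is bounded by a constant multiple of $e^{at}$.

As $o\to p$, the radius converges to a geodesic coming from $p$. The function $y$ converges to the solution with the same initial data, and $w$ converges to the solution with $w(0)=1$ that is bounded for $t\le0$. The claim follows by dominated convergence.
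\end{proof}

\subsection{Proof of Theorem D}
The map $\xi_+\colon T^1\wt X\to\p\wt X$, taking a vector to the forward end point of its geodesic, has the weak stable leaves as its fibers. Each unit circle is transverse to these leaves and meets each of them once. Since the foliation is $C^2$, the visual identifications define a $C^2$ structure on $\p\wt X$. For this structure, $\xi_+$ is a $C^2$ submersion and $\pi_1(X)$ acts by $C^2$ diffeomorphisms.

The circle bundle associated with this action is $T^1X$. Over a closed horocycle, the section given by the fixed point is the normal vector field. By the Poincar\'e--Hopf theorem, the action is maximal. Let $P$ be a boundary element with fixed point $p$. Then
\[ \kappa_o(P^kx)=\kappa_{P^{-k}o}(x),\]
and $P^{-k}o\to p$ for both $k\to+\infty$ and $k\to-\infty$. By Lemma \ref{lem:visual}, $P$ is balanced. Theorem A now gives a diffeomorphism $D\colon\p\wt X\to\p\DD$ conjugating the action to that of a hyperbolic surface $X_0$. The boundary elements are parabolic, so $X_0$ has finite area $A_0=2\pi|\chi(\Sigma)|$. Let $A$ be the area of $X$.

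The remaining steps are classical in the closed case. They combine a comparison of Liouville measures, as in \cite{ota}, with an integration of the Riccati equation.

Let $\Lambda$ be the Liouville measure on the space of oriented geodesics of $\wt X$, so that the Liouville measure on $T^1X$ is locally $\nu=\Lambda\times dt$. Define $\Lambda_0,\nu_0$ in the same way for $X_0$. Since the two weak foliations are transverse, the end points give a $C^1$ diffeomorphism from the space of geodesics to the space of pairs of distinct boundary points. Hence $D_*\Lambda$ has a continuous positive density with respect to $\Lambda_0$. This density is invariant under a lattice, which has a dense orbit on pairs of points. So
\[ D_*\Lambda=c^{-1}\Lambda_0\]
for a constant $c>0$. A pair of crossing geodesics is given by a point and two angles, and in these terms $\Lambda\times\Lambda=|\sin(\vartheta-\vartheta')|\,dA\,d\vartheta\,d\vartheta'$. Modulo $\pi_1(X)$, the set of crossing pairs thus has measure $8\pi A$. Crossing depends only on the cyclic order of the end points, and so
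\begin{equation}\label{eq:area}
A_0=c^2A.
\end{equation}

Let $u\colon T^1X\to[a,b]$ be the unstable solution of the Riccati equation $\dot u+u^2+K=0$. For $v\in T^1\wt X$, consider the unstable vector at $v$ that projects to the positive unit normal, and let $\eta(v)$ be its image under $d\xi_+$. Along the geodesic flow $g^t$ we have
\[ \eta(g^tv)=\exp\Big(-\int_0^tu\Big)\,\eta(v).\]
Define $\eta_0$ similarly for $\DD$, where $u=1$. Let $\Phi(v)\in T^1\DD$ be the unique vector on the geodesic corresponding under $D$ for which $\eta_0(\Phi(v))=dD(\eta(v))$. Then $\Phi$ is an equivariant homeomorphism. It takes orbits to orbits, and multiplies the time element by $u$. Hence $\Phi_*(u\,\nu)=c^{-1}\nu_0$, and by \eqref{eq:area},
\[ \int u\,d\nu=2\pi A_0/c=2\pi cA.\]
Since $u$ and $\dot u$ are bounded and $\nu$ is finite and invariant, $\int\dot u\,d\nu=0$. The Riccati equation and the Gauss--Bonnet formula therefore give
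\[ \int u^2\,d\nu=-\int K\,d\nu=2\pi A_0=2\pi c^2A.\]
The total mass of $\nu$ is $2\pi A$. It follows that $\int(u-c)^2\,d\nu=0$. Thus $u=c$, and $K=-c^2$. \qed

\section{Groups whose elements are M\"obius}\label{sec:like}
Write $S^n=\R^n\cup\{\infty\}$, and let $\iota(v)=v/|v|^2$ be the inversion. A \emph{chart} for a loxodromic diffeomorphism $a$ is a $C^r$ diffeomorphism $\phi_a$ of $S^n$ that conjugates $a$ to a contracting linear similarity. It takes the attracting fixed point $a^+$ to $0$, and the repelling fixed point $a^-$ to $\infty$. Note that $\iota\circ\phi_a$ is a chart for $a^{-1}$.

We shall compare the charts of two elements $a,b$ by means of the products $b^Na^N$. The use of an orbit that follows first one periodic orbit and then another is familiar from Liv\v{s}ic theory; see \cite{ks} for conformal cocycles.

\subsection{Charts of long products}
Let $a,b$ be loxodromic, with charts $\phi_a,\phi_b$, and suppose that
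\begin{equation}\label{eq:position}
a^+\neq b^-,\qquad b^+\neq a^-.
\end{equation}
Assume that each $g_N=b^Na^N$ is $C^r$-conjugate to a M\"obius transformation.

\begin{lemma}\label{lem:product}
For large $N$, the diffeomorphism $g_N$ is loxodromic. If $\phi_N$ is a chart for it, there are $E_N\in\on{GL}(n,\R)$ such that
\[ E_N^{-1}\phi_N\longrightarrow\phi_a-\phi_a(b^+),\]
locally uniformly on $S^n-\{a^-\}$.
\end{lemma}
\begin{proof}
Use $\phi_a$ as a coordinate on $S^n-\{a^-\}$. Let $B$ be any closed ball centered at $0$ that contains $b^+$ in its interior. Let $S_a,S_b$ be the similarities representing $a,b$ in their charts, with ratios $\lambda,\mu<1$, and put $\sigma=(\lambda\mu)^N$. On $B$ we have
\[ g_N=(\phi_a\phi_b^{-1})\circ S_b^N\circ(\phi_b\phi_a^{-1})\circ S_a^N.\]
By \eqref{eq:position}, the two transition maps are $C^2$ diffeomorphisms near $0$ with values in $\R^n$. Hence, for large $N$, we have on $B$
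\[ \|Dg_N\|\le C\sigma,\qquad\|(Dg_N)^{-1}\|\le C/\sigma,\qquad\|D^2g_N\|\le C\sigma\lambda^N,\]
with $C$ independent of $N$. Moreover, $g_N(B)$ shrinks to $b^+$. So $g_N$ is a contraction of $B$, with a fixed point $p=p_N$ tending to $b^+$. A M\"obius transformation with an attracting fixed point is loxodromic, and therefore $g_N$ is loxodromic.

Let $M=Dg_N(p)$ and $E_N=D\phi_N(p)$. Since $\phi_N$ conjugates $g_N$ to the similarity $E_NME_N^{-1}$, we have
\[ E_N^{-1}\phi_N(v)=\lim_{k\to\infty}M^{-k}(g_N^kv-p),\qquad v\in B.\]
The term with $k=0$ is $v-p$. By Taylor's formula, the difference of two consecutive terms has norm at most
\[ (C/\sigma)^{k+1}\cdot C\sigma\lambda^N\cdot(C\sigma)^{2k}(\on{diam}B)^2=C'\lambda^N(C^3\sigma)^k.\]
The sum over $k\ge0$ tends to zero as $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:affine}
An invertible affine map of $\R^n$ that extends to a $C^1$ diffeomorphism of $S^n$ is a similarity.
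\end{lemma}
\begin{proof}
Translations are M\"obius transformations, so we may assume that the map $F$ is linear. Then $\iota F\iota(v)=|v|^2Fv/|Fv|^2$ is homogeneous of degree one and differentiable at $0$, hence linear. Its composition with $F^{-1}$ has every non-zero vector as an eigenvector, so it is a scalar. Thus $|Fv|/|v|$ is constant.
\end{proof}

\begin{proposition}\label{prop:charts}
The map $\phi_b\circ\phi_a^{-1}$ is a M\"obius transformation.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:product} to $g_N$, and also to $g_N^{-1}=a^{-N}b^{-N}$ with its chart $\iota\phi_N$. We obtain invertible matrices $E_N,E_N'$ such that
\begin{align*}
\alpha_N&=E_N^{-1}\phi_N\ \longrightarrow\ \alpha=\phi_a-\phi_a(b^+)&&\text{on }S^n-\{a^-\},\\
\beta_N&=(E'_N)^{-1}\iota\phi_N\ \longrightarrow\ \beta=\iota\phi_b-\iota\phi_b(a^-)&&\text{on }S^n-\{b^+\}.
\end{align*}
Both $\alpha$ and $\beta$ map $Y=S^n-\{a^-,b^+\}$ homeomorphically onto $\R^n-\{0\}$. The formula for $\iota$ gives
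\[ q_N(\alpha_N)\,\beta_N=C_N\,\alpha_N,\]
where $q_N(v)=|E_Nv|^2/\|E_N\|^2$ and $C_N$ is a matrix. Passing to a subsequence, $q_N$ converges to a non-zero, positive semi-definite quadratic form $q$. Evaluating at $n$ points of $Y$ whose images under $\alpha$ form a basis, we see that $C_N$ converges to a matrix $C$. Thus
\begin{equation}\label{eq:inversion}
q(\alpha)\,\beta=C\alpha\qquad\text{on }Y.
\end{equation}

We claim that $q$ is positive definite. Suppose $q(v)=0$ with $v\ne0$, so that $Cv=0$ by \eqref{eq:inversion}. Choose $w$ with $q(w)>0$. Since $\beta$ does not vanish on $Y$, we have $Cw\ne0$. At the point where $\alpha=v+tw$, with $t\neq 0$ small, \eqref{eq:inversion} gives $\beta=Cw/(t\,q(w))$. This is unbounded as $t\to0$, contradicting the continuity of $\beta$ at $\alpha^{-1}(v)$. The claim follows, and then \eqref{eq:inversion} shows that $C$ is invertible.

Write $q(v)=|Fv|^2$, and let $\psi=F\alpha$, with $\psi(a^-)=\infty$. By \eqref{eq:inversion} we have $\iota\psi=FC^{-1}\beta$ on $S^n-\{b^+\}$. Hence $\psi$ is a $C^r$ diffeomorphism of $S^n$. Both $\psi\circ\phi_a^{-1}$ and $(\iota\psi)\circ(\iota\phi_b)^{-1}$ restrict to affine maps of $\R^n$. By Lemma \ref{lem:affine} they are M\"obius transformations, and the proposition follows.
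\end{proof}

\subsection{Proof of Theorem E}
Suppose $G$ contains a loxodromic element. For any two loxodromic elements $a,b\in G$, condition \eqref{eq:position} holds either for $b$ or for $b^{-1}$. By Proposition \ref{prop:charts}, any two charts of loxodromic elements of $G$ differ by a M\"obius transformation. If $\phi$ is a chart for $a$ and $g\in G$, then $\phi\circ g^{-1}$ is a chart for $gag^{-1}$. Hence $\phi g\phi^{-1}$ is a M\"obius transformation, for all $g\in G$.

Suppose now that $G\subseteq\Diff^r_+(S^1)$ has no loxodromic element. There are two cases.

Assume first that $G$ contains an element $P$ conjugate to a parabolic transformation, with fixed point $p$. If $gp\neq p$ for some $g\in G$, then $P^N(gPg^{-1})^N$ maps a small closed arc around $p$ into its interior, for large $N$. This element would be loxodromic. So $G$ fixes $p$ and acts freely on $S^1-\{p\}$. By H\"older's theorem it is abelian. Conjugate $G$ so that $P$ is a M\"obius transformation. Then all elements of $G$ are M\"obius transformations, by Lemma \ref{lem:unique}(b).

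In the remaining case, all elements are conjugate to rotations. Then $G$ acts freely on $S^1$, and is again abelian by H\"older's theorem. If $G$ is finite, it is cyclic and there is nothing to prove. Otherwise it has an element of infinite order, by assumption. Conjugate $G$ so that this element is an irrational rotation. Its centralizer consists of rotations. \qed

\begin{example}\label{ex:torsion}
Let $R_k$ be the rotation by $2\pi/2^k$. Choose analytic diffeomorphisms $\psi_k$ commuting with $R_k$, and put
\[ H_k=\psi_1\circ\cdots\circ\psi_k,\qquad g_{k+1}=H_k\circ R_{k+1}\circ H_k^{-1},\qquad g_1=R_1.\]
Then $g_{k+1}^2=g_k$. The $g_k$ generate an infinite torsion group $G$, and each element of $G$ is analytically conjugate to a rotation. Given $\psi_1,\ldots,\psi_{k-1}$, we may choose $\psi_k$ so that $\psi_k'(R_{k+1}y)/\psi_k'(y)$ is as large as we like at some point $y$. In this way we arrange that $\sup g_{k+1}'\ge k$. An abelian torsion subgroup of $\PSL(2,\R)$ is conjugate to a group of rotations, and so has bounded derivatives. Hence $G$ is not $C^1$-conjugate to a group of M\"obius transformations.
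\end{example}

\begin{thebibliography}{99}

\bibitem{amn}
M.~Adachi, Y.~Matsuda, and H.~Nozawa, \emph{Harmonic measures and rigidity for surface group actions on the circle}, arXiv:2207.08411.

\bibitem{biw:max}
M.~Burger, A.~Iozzi, and A.~Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. (2) \textbf{172} (2010), 517--566.

\bibitem{biw:hig}
M.~Burger, A.~Iozzi, and A.~Wienhard, \emph{Higher Teichm\"uller spaces: from $\on{SL}(2,\R)$ to other Lie groups}, Handbook of Teichm\"uller theory, Vol.~IV, IRMA Lect. Math. Theor. Phys., vol.~19, Eur. Math. Soc., Z\"urich, 2014, pp.~539--618.

\bibitem{ebe}
P.~Eberlein, \emph{Lattices in spaces of nonpositive curvature}, Ann. of Math. (2) \textbf{111} (1980), 435--476.

\bibitem{ebn}
H.~Eynard-Bontemps and A.~Navas, \emph{Mather invariant, distortion, and conjugates for diffeomorphisms of the interval}, J. Funct. Anal. \textbf{281} (2021), 109149.

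\bibitem{ghy:flo}
\'E.~Ghys, \emph{Flots d'Anosov dont les feuilletages stables sont diff\'erentiables}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{20} (1987), 251--270.

\bibitem{ghy:rig}
\'E.~Ghys, \emph{Rigidit\'e diff\'erentiable des groupes fuchsiens}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{78} (1993), 163--185.

\bibitem{ghy:gro}
\'E.~Ghys, \emph{Groups acting on the circle}, Enseign. Math. (2) \textbf{47} (2001), 329--407.

\bibitem{hi}
E.~Heintze and H.-C.~Im Hof, \emph{Geometry of horospheres}, J. Differential Geom. \textbf{12} (1977), 481--491.

\bibitem{hk}
S.~Hurder and A.~Katok, \emph{Differentiability, rigidity and Godbillon--Vey classes for Anosov flows}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{72} (1990), 5--61.

\bibitem{ks}
B.~Kalinin and V.~Sadovskaya, \emph{Linear cocycles over hyperbolic systems and criteria of conformality}, J. Mod. Dyn. \textbf{4} (2010), 419--441.

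\bibitem{kov}
N.~Kova\v{c}evi\'c, \emph{Examples of M\"obius-like groups which are not M\"obius groups}, Trans. Amer. Math. Soc. \textbf{351} (1999), 4823--4835.

\bibitem{man}
K.~Mann, \emph{Rigidity and flexibility of group actions on the circle}, arXiv:1510.00728.

\bibitem{mat}
S.~Matsumoto, \emph{Some remarks on foliated $S^1$ bundles}, Invent. Math. \textbf{90} (1987), 343--358.

\bibitem{dmvs}
W.~de Melo and S.~van Strien, \emph{One-dimensional dynamics}, Springer, Berlin, 1993.

\bibitem{mon}
D.~Monclair, \emph{Differentiable conjugacy for groups of area preserving circle diffeomorphisms}, arXiv:1402.0424.

\bibitem{nav}
A.~Navas, \emph{Groups of circle diffeomorphisms}, University of Chicago Press, Chicago, 2011.

\bibitem{ota}
J.-P.~Otal, \emph{Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative}, Ann. of Math. (2) \textbf{131} (1990), 151--162.

\end{thebibliography}

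\end{document}
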